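\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\lfdr}{\textnormal{lfdr}}
\newcommand{\clar}{\textnormal{clar}}
\newcommand{\FDP}{\textnormal{FDP}}
\newcommand{\mFDR}{\textnormal{max-FDR}}
\newcommand{\mlfdr}{\textnormal{max-lfdr}}
\newcommand{\NB}{\textnormal{NB}}
\newcommand{\Bin}{\textnormal{Bin}}
\newcommand{\Var}{\operatorname{Var}}

\title{Controlling the local false discovery rate throughout the rejection set\\
under an unknown symmetric null}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
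We study local error control when the null statistics are only known to be symmetric about zero, as with knockoffs. Existing guarantees concern the boundary of the rejection set, and reach the other rejections only if the local false discovery rate (lfdr) is monotone. We remove monotonicity. A deterministic filter, which stops when a sliding window holds too many negative signs, controls in finite samples the expected \emph{maximum} false discovery proportion over all windows of $b$ consecutive rejections. We find the exact worst-case law of this maximum, which does not grow with the number $p$ of hypotheses. Averaging over a window cannot be avoided: without shape constraints, control of the pointwise maximum lfdr is equivalent to familywise error control, and oracle power requires $b/\log p\to\infty$. Under a margin condition the filter approaches the oracle at the best possible rate, for every $b$ up to order $p^{2/3}$. We also give a finite-sample bound, free of regularity conditions, for all windows at the boundary of the isotonic cutoff.
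\end{abstract}

\section{Introduction}

Many variable selection methods, beginning with the knockoff filter \citep{bc}, summarize the evidence on $p$ hypotheses by statistics $W_1,\dots,W_p$ whose null signs are fair coin tosses. Large positive values suggest a signal, and negative values act as controls. Such methods usually bound the false discovery rate (FDR). As the FDR is an average, it permits parts of the rejection set to be mostly false.

A local description comes from the two-groups model. Write $H_j=0$ if the $j$th hypothesis is null, and let
\begin{equation}\label{eq:model}
\P(H_j=0)=\pi_0,\qquad W_j\mid H_j=h\ \sim\ f_h,\qquad f_0(w)=f_0(-w),
\end{equation}
with $\pi_0,f_0,f_1$ unknown and marginal density $f$. For $w>0$,
\[
\lfdr(w):=\frac{\pi_0f_0(w)}{f(w)}\ \le\ \clar(w):=\frac{f(-w)}{f(w)}.
\]
\citet{xfisw} estimate clar and reject above $\hat\tau=\inf\{w\ge0:\widehat{\clar}(w)\le\alpha\}$. Their Theorem~4 states that the false discovery proportion (FDP) in some shrinking window $[\hat\tau,\hat\tau+\varepsilon_p]$ is asymptotically at most $\alpha$. It assumes a uniformly consistent estimator, weak dependence, continuity, and that clar is monotone up to a unique crossing of $\alpha$. They leave open the finite-sample control of the \emph{max-lfdr}, $\E\max_{j\in\cR}\lfdr(W_j)$, of a rejection set $\cR$ \citep{sxf}.

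Two recent papers solve that problem under monotonicity. The randomized offset support line (OSL) of \citet{soloff} controls the boundary FDR, the probability that the weakest rejection is null, assuming only the coin-toss property. This bounds the max-lfdr in the i.i.d.\ model if lfdr or clar is non-increasing. The local-SeqStep+ filter of \citet{xw} is deterministic, and has the same guarantees in the i.i.d.\ model when clar is non-increasing and $1/\alpha$ is an integer. Without monotonicity, the max-lfdr of both procedures can tend to one (Section~\ref{sec:target}).

This paper determines what can be guaranteed over the whole rejection set with no shape constraint. The pointwise max-lfdr turns out to be as stringent as the familywise error rate (Proposition~\ref{prop:equiv}), so we average over $b$ neighboring rejections before taking the maximum. Our main result, Theorem~\ref{thm:law}, gives the exact worst-case error distribution of a simple filter. It yields
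\[
\E\Big[\max_{I}\FDP(I)\Big]\le\alpha\qquad\text{for every }p,
\]
where $I$ ranges over all windows of $b$ consecutive rejections. The only assumption is the coin-toss property. The bound survives any further raising of the cutoff, so it can be attached to any estimator of clar, consistent or not. A randomized variant has the guarantee of OSL at every position in the list, not just the last. Theorem~\ref{thm:power} shows that the power of the filter is rate-optimal at each resolution $b$ up to order $p^{2/3}$. Finally, Theorem~\ref{thm:boundary} returns to the isotonic version of $\hat\tau$ itself, and replaces the asymptotic guarantee by a finite-sample bound for all boundary windows at once.

\section{The windowed max-lfdr as target of inference}

Discard statistics equal to zero and relabel so that $|W_1|\ge\dots\ge|W_p|>0$, breaking ties by the original index. We call the new indices \emph{ranks}. Let $P_k$ and $N_k$ count the positive and negative statistics among the first $k$ ranks.

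\begin{assumption}[Coin tosses]\label{as:coin}
Given $(H_j)$, $(|W_j|)$ and the signs of the non-nulls, the signs of the nulls are independent and uniform on $\{\pm1\}$.
\end{assumption}

This holds for fixed-X and model-X knockoffs \citep{bc,cfjl}, and for i.i.d.\ draws from \eqref{eq:model}. The magnitudes and the non-null signs may be arbitrarily dependent.

\subsection{What can be controlled without monotonicity}\label{sec:target}

Sort a rejection set $\cR$ by the value of $W_j$. A \emph{$b$-window} is a set of $\min\{b,|\cR|\}$ consecutive elements of $\cR$. With maxima taken over $b$-windows, and equal to zero if $\cR=\varnothing$, define
\[
\mFDR_b(\cR):=\E\Big[\max_I\FDP(I)\Big],\qquad
\mlfdr_b(\cR):=\E\Big[\max_I\frac1{|I|}\sum_{j\in I}\lfdr(W_j)\Big].
\]
Here $\FDP(I)$ is the fraction of nulls in $I$. The first criterion is the familywise error rate when $b=1$ and the FDR when $b=p$. The second is the usual max-lfdr when $b=1$.

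Existing local procedures control neither. They are built from the walk $S_k:=\alpha P_k-N_k$, $0\le k\le p$, and reject the positive statistics of rank at most $\hat k$, where
\begin{equation}\label{eq:sl}
\hat k=\text{the last maximizer of }S,\qquad\text{or}\qquad
\hat k=\min\{k:S_k\ge\max S-u\}.
\end{equation}
The first choice is $\hat\tau$ for the isotonic estimator of clar. The second is OSL when $u\sim\textnormal{Unif}(0,1)$, and local-SeqStep+ when $u$ is just below one. Now take i.i.d.\ data with $\pi_0=\alpha$, $f_0$ uniform on $\{1\le|w|\le2\}$ and $f_1$ uniform on $(0,1)$. The nulls come first and $S$ drifts down along them, yet $S_p/p\to\alpha(1-\alpha)/2>0$. With probability tending to one, all three procedures therefore reject every positive null. For $b=o(p)$, both criteria tend to one.

In the absence of shape constraints, the two criteria are in fact interchangeable.

\begin{proposition}\label{prop:equiv}
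For every $p$, $b$ and every possibly randomized procedure $\cR$,
\[
\sup\mlfdr_b(\cR)=\sup\mFDR_b(\cR),
\]
where both suprema are over all i.i.d.\ models \eqref{eq:model}. In particular, a procedure controls the max-lfdr in all these models if and only if it controls the familywise error rate in all of them.
\end{proposition}

\subsection{The window filter}

Fix integers $1\le c\le b$ and put $L=b+c-1$. Read the signs in order of rank, and stop once $c$ of the latest $L$ are negative:
\[
T:=\min\{t\le p:\ N_t-N_{(t-L)\vee0}\ge c\},\qquad \min\varnothing:=p+1.
\]
The \emph{window filter} rejects $\cR_{b,c}:=\{j<T:W_j>0\}$ if this set has at least $b$ elements, and rejects nothing otherwise.

To choose $c$, let $\NB_c$ be the number of heads before the $c$th tail in fair coin tossing, and set
\begin{equation}\label{eq:psi}
K^*_{b,c}:=\min\{b,\max(c-1,\NB_c)\},\qquad
c-1\le\E K^*_{b,c}\le c-\frac12+c\binom{2c}{c}4^{-c}\le c-\frac12+\sqrt{\frac c\pi}.
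\end{equation}
These bounds are verified in the appendix. At level $\alpha\in(0,1)$ we use the largest $c\le b$ with $\E K^*_{b,c}\le\alpha b$, and write $\cR^\alpha_b$ for the result. If no such $c$ exists, which requires $b<1/\alpha$, then $\cR_b^\alpha:=\varnothing$. For example, $\alpha=0.2$ and $b=100$ give $c=18$ and $L=117$, whatever the value of $p$.

\section{Finite-sample analysis}

All proofs are in Appendix~\ref{sec:proofs}.

\subsection{The exact worst-case error}

Let $K$ be the largest number of nulls in a $b$-window of $\cR_{b,c}$, with $K=0$ if the set is empty. Thus $\max_I\FDP(I)=K/b$.

\begin{theorem}\label{thm:law}
Under Assumption~\ref{as:coin}, for every $p$ and every integer $v\ge c$,
\begin{equation}\label{eq:law}
\P(K\ge v)\le 2^{-(v+c-1)}\sum_{i=0}^{c-1}\binom{v+c-1}{i}=\P(\NB_c\ge v).
\end{equation}
Hence $K$ is stochastically dominated by $K^*_{b,c}$. This is sharp: along a sequence of distributions satisfying Assumption~\ref{as:coin}, with $p\to\infty$, $K$ converges in law to $K^*_{b,c}$.
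\end{theorem}

The right side of \eqref{eq:law} is the tail probability for a single run of nulls. Maximizing over any number of overlapping windows adds nothing to it. The reason is that two sign patterns with $K\ge v$ must agree on many nulls in one window. After the nulls are grouped into $v+c-1$ classes, such patterns form a set of small diameter in a cube of that dimension, and a theorem of \citet{kleitman} bounds its size. Sharpness shows that the $c$ used by $\cR_b^\alpha$ is the largest one valid for all $p$.

\begin{corollary}\label{cor:main}
Suppose Assumption~\ref{as:coin} holds. Let $\cR$ be a run of consecutive elements of $\cR_b^\alpha$, chosen from the data in any way, which is empty or has at least $b$ elements.
\begin{enumerate}[(a)]
\item $\mFDR_b(\cR)\le\alpha$, and for every $\delta>0$,
\[
\P\Big(\max_I\FDP(I)>\alpha+\delta\Big)\le\exp\Big(-\frac{b\,\delta^2}{4\alpha+2\delta}\Big).
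\]
\item In the i.i.d.\ model \eqref{eq:model}, $\mlfdr_b(\cR)\le\alpha$.
\item If $|\cR|$ is always a multiple of $b$, the FDR of $\cR$ is at most $\alpha$.
\item Remove the $\xi$ weakest elements of $\cR$, with $\xi$ independent and uniform on $\{0,\dots,b-1\}$. For every $r\ge1$, the probability that the $r$th weakest remaining rejection exists and is null is at most $\alpha$.
\end{enumerate}
\end{corollary}

In particular, one may keep the elements of $\cR_b^\alpha$ that exceed $\hat\tau$, provided at least $b$ remain, with $\hat\tau$ computed from any estimator of clar. This covers the logistic spline method of \citet{xfisw}, even when its model is misspecified. The case $r=1$ of (d) is boundary FDR control.

\subsection{Optimal power at each resolution}

We measure power against the oracle $\cR^*:=\{j:W_j>0,\ \clar(W_j)\le\alpha\}$. Let $G(w)=\int_{|x|\ge w}f(x)\,dx$, so that $U=G(|W|)$ is uniform when $W\sim f$. Put $\mu(t)=\P(W<0\mid U=t)$ and $\theta=\alpha/(1+\alpha)$. Then clar equals $\mu/(1-\mu)$, and $\clar\le\alpha$ exactly when $\mu\le\theta$.

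\begin{assumption}[Margin]\label{as:margin}
The statistics are i.i.d.\ with a positive density $f$, and for some $t^*,\kappa\in(0,1)$,
\[
\kappa\le\frac{\mu(t)-\theta}{t-t^*}\le\frac1\kappa\qquad\text{for all }t\in(0,1)\setminus\{t^*\}.
\]
\end{assumption}

This holds if $\mu$ is non-decreasing and crosses $\theta$ with a positive derivative, but it does not require monotonicity. Call a procedure \emph{valid at resolution $b$} if $\mlfdr_b\le\alpha$ in every i.i.d.\ model \eqref{eq:model}.

\begin{theorem}\label{thm:power}
Suppose Assumption~\ref{as:margin} holds. There is a constant $C\ge e$, depending only on $(\alpha,\kappa,t^*)$, such that whenever $p/b^{3/2}\ge C$,
\[
\frac{\rho}{C}\ \le\ \inf_{\cR}\frac{\E|\cR\triangle\cR^*|}{p}\ \le\ \frac{\E|\cR_b^\alpha\triangle\cR^*|}{p}\ \le\ C\rho,
\qquad \rho:=\min\Bigg\{1,\sqrt{\frac{\log(p/b^{3/2})}{b}}\Bigg\}.
\]
The infimum is over all procedures valid at resolution $b$.
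\end{theorem}

The lower bound holds for each fixed $f$. It applies to procedures that are randomized, are not of threshold form, or are tailored to $f$. Within the stated range, a valid procedure can agree with the oracle on all but $o(p)$ hypotheses if and only if $b/\log p\to\infty$. For $b$ a small multiple of $p^{2/3}$, the filter attains the rate $p^{-1/3}$, with no logarithmic factor.

\subsection{Boundary control for the isotonic cutoff}

The cutoffs \eqref{eq:sl} can fail in the interior of the rejection set. We now show that they are reliable at every scale near its boundary. Let $\FDP_k$ be the fraction of nulls among the $k$ weakest rejections, set to zero if there are fewer than $k$.

\begin{theorem}\label{thm:boundary}
Suppose Assumption~\ref{as:coin} holds. Let $\hat k$ be either cutoff in \eqref{eq:sl}, with $u\ge0$ fixed or independent of $(W,H)$. There is a universal constant $C$ such that for all $p$, $\alpha\in(0,1)$ and $x\ge1$,
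\[
\P\Bigg(\FDP_k\le\alpha+C\sqrt{\frac{x+\log\log3k}{k}}\ \text{ for all }k\ge1\Bigg)\ge1-e^{-x}.
\]
For a single fixed $k$ the term $\log\log3k$ may be omitted, and $\E\,\FDP_k\le\alpha+C/\sqrt k$.
\end{theorem}

This is the order of the binomial fluctuations that would be seen if the lfdr were identically $\alpha$. There is no dependence on $p$, although $\hat k$ is selected from $p+1$ candidates and is not a stopping time. Any boundary window with a growing number of rejections has FDP at most $\alpha+o_\P(1)$.

Theorem~4 of \citet{xfisw} assumes weak dependence in place of coin tosses. In that setting a deterministic bound is available. Let $F_{0p}$ be the empirical cdf of the $p_0$ null statistics.

\begin{proposition}\label{prop:weak}
Let $F_0$ be a continuous symmetric cdf and $\Delta_0=p_0\|F_{0p}-F_0\|_\infty$. For any data, every $b$-window of $\cR_b^\alpha$ has FDP at most $\alpha+4\Delta_0/b$, and the cutoffs \eqref{eq:sl} satisfy $\FDP_k\le\alpha+4\Delta_0/k$ for all $k$.
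\end{proposition}

If $\|F_{0p}-F_0\|_\infty\to0$ in probability, there is a sequence $b_p=o(p)$ with $\Delta_0/b_p\to0$ in probability. Asymptotic control on windows of $b_p$ rejections then follows from this hypothesis alone.

\section{Related work and concluding remarks}

\paragraph{Counting negative signs.}
\citet{js} stop at the $c$th negative sign overall, and bound the total number of false discoveries by $\NB_c$. Their procedure is the closest precursor of the window filter, and corresponds to an infinite window. Theorem~\ref{thm:law} shows that their tail bound persists, for $v\ge c$, when old signs are forgotten and the worst window is reported. Moving sums of this kind are classical scan statistics \citep{gn}. I am not aware of an earlier statement of \eqref{eq:law}, or of an earlier use of Kleitman's theorem in multiple testing.

\paragraph{Boundary criteria.}
The max-lfdr is due to \citet{sxf} and the boundary FDR to \citet{xsf}. The $k$-boundary FDR of \citet{zzzr} is the probability that the $k$ weakest rejections are all null, which is a different quantity from $\E\,\FDP_k$. \citet{xw} ask how departures from monotonicity affect their deterministic filter. Theorem~\ref{thm:boundary} gives an answer for windows: the excess over $\alpha$ is at most $C/\sqrt k$, however large the departure. \citet{soloff} also proves a $\sqrt p$ regret bound for OSL, against an oracle that knows the null set. That benchmark differs from the one in Theorem~\ref{thm:power}.

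\paragraph{Limitations.}
The window filter need not reject more than OSL, which has no tuning parameter and remains a natural choice when monotonicity is credible. One early cluster of negative signs stops the filter. The resolution $b$ may depend on the magnitudes, but our results do not cover choosing it from the signs. The constants in Theorems~\ref{thm:power} and~\ref{thm:boundary} are not optimized.

\appendix
\section{Proofs of formal results}\label{sec:proofs}

We use four known results. The second and third can be found in \citet{blm}.
\begin{itemize}
\item \emph{Kleitman's theorem} \citep{kleitman}. If $n>2d$ and any two points of $\mathcal A\subset\{\pm1\}^n$ differ in at most $2d$ coordinates, then $|\mathcal A|\le\sum_{i=0}^d\binom ni$.
\item \emph{Hoeffding--Azuma.} If a martingale $Z$ starts at zero and its $i$th increment lies, given the past, in an interval of length $d_i$, then $\P(\max_kZ_k\ge z)\le\exp(-2z^2/\sum_id_i^2)$ for $z>0$.
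\item \emph{Efron--Stein.} If $Z$ is a function of independent variables and $Z_i$ is a function of all but the $i$th, then $\Var Z\le\sum_i\E(Z-Z_i)^2$.
\item \emph{Dvoretzky--Kiefer--Wolfowitz} \citep{massart}, in integrated form. The empirical cdf of $p$ i.i.d.\ draws from $F$ satisfies $\E\|F_p-F\|_\infty\le2p^{-1/2}$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:equiv}]
Given $W$ and $\cR$, the expectation of $\FDP(I)$ is the average lfdr over $I$. Jensen's inequality gives $\mlfdr_b\le\mFDR_b$ in each model.

Conversely, fix a model $Q$. Split $(0,\infty)$ into intervals $B_1,\dots,B_M$ with $Q(|W|\in B_i)=1/M$. Draw independent labels $h_i$ from the law of $H$ given $|W|\in B_i$. Define a model $Q_h$ as follows: pick $i$ uniformly, set $H=h_i$, and draw $W$ from its law under $Q$ given $|W|\in B_i$ and $H=h_i$. The null density of $Q_h$ is symmetric. Under $Q_h$ the magnitude determines $H$, so $\lfdr(W)=\mathbf 1\{H=0\}$ and $\mlfdr_b=\mFDR_b$.

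Now average over $h$. The intervals containing the $p$ observations have the same law as under $Q$. When they are distinct, the conditional law of $(W_j,H_j)_{j\le p}$ is also the same. They fail to be distinct with probability at most $\binom p2/M$. So for some $h$, $\mlfdr_b$ under $Q_h$ is at least $\mFDR_b$ under $Q$ minus $\binom p2/M$. Let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:psi}]
The lower bound is immediate. The probabilities $q_k=\P(\NB_c=k)=\binom{k+c-1}{k}2^{-k-c}$ satisfy $(k-c)q_k=2kq_k-2(k+1)q_{k+1}$. Summing over $k\ge c$ gives
\[
\E(\NB_c-c)_+=2cq_c=c\binom{2c}c4^{-c}.
\]
By symmetry $\P(\NB_c\ge c)=1/2$, so $\E\max(c-1,\NB_c)=c-1+\frac12+\E(\NB_c-c)_+$. Finally, $\binom{2c}c4^{-c}\le(\pi c)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
By the definition of $T$,
\begin{equation}\label{eq:P}
\text{any interval of at most $L$ ranks that ends before $T$ contains at most $c-1$ negatives.}
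\end{equation}
Consider the interval of ranks spanned by a $b$-window. If it contained $c$ negatives, its initial part up to the $c$th negative would contain at most $b-1$ positives. That part would have length at most $L$, contradicting \eqref{eq:P}. So the span has at most $c-1$ negatives, and length at most $L$.

Fix $v\ge c$ and put $n=v+c-1$. If $K\ge v$, we can shorten such a span to obtain a \emph{witness}: an interval of at most $L$ ranks, ending before $T$, with exactly $v$ positive nulls. By \eqref{eq:P}, a witness contains at most $n$ nulls.

Condition on $(H_j)$, the magnitudes and the non-null signs. Give the $i$th null in rank order the color $i\bmod n$. The nulls in a witness are consecutive among the nulls, so their colors are distinct. For $\eta\in\{\pm1\}^n$, indexed by colors, let $W^\eta$ be obtained by multiplying each null statistic by the entry of $\eta$ for its color. Each $W^\eta$ has the same conditional law as $W$. Therefore
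\[
\P(K\ge v)=2^{-n}\,\E|\mathcal A|,\qquad \mathcal A:=\{\eta:K(W^\eta)\ge v\}.
\]
Take $\eta,\eta'\in\mathcal A$, labeled so that $T(W^\eta)\le T(W^{\eta'})$, and let $J$ be a witness for $W^\eta$. Since $J$ also ends before $T(W^{\eta'})$, it contains at most $c-1$ negatives under $W^{\eta'}$. Of the $v$ nulls in $J$ that are positive under $W^\eta$, at least $v-c+1$ are thus positive under $W^{\eta'}$. Their colors are distinct, and $\eta$ and $\eta'$ agree on these colors. Hence $\eta$ and $\eta'$ differ in at most
\[
n-(v-c+1)=2(c-1)
\]
coordinates. As $n>2(c-1)$, Kleitman's theorem gives $|\mathcal A|\le\sum_{i\le c-1}\binom ni$, which is the inequality in \eqref{eq:law}. The equality holds because $\NB_c\ge v$ exactly when the first $n$ tosses include at most $c-1$ tails. Together with $K\le b$, this proves the domination.

For sharpness, fix the magnitudes and arrange the ranks as follows. First come $m\ge1$ blocks, each made of $c-1$ nulls followed by $L$ positive non-nulls. Then comes a final run of $L$ nulls. The filter cannot stop within the blocks, so it makes at least $b$ rejections. With probability $1-(1-2^{1-c})^m$, the nulls of some block are all positive, and then $K\ge c-1$. In the final run the filter stops only at the $c$th negative of that run. It therefore rejects at least $\min(b,\NB_c)$ consecutive nulls there, where $\NB_c$ is read from the signs of the run, continued by independent tosses. Thus $K\ge K^*_{b,c}$ with probability tending to one as $m\to\infty$. Combined with the domination, this gives convergence in law.
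\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Every $b$-window of $\cR$ is a $b$-window of $\cR^\alpha_b$, so $\max_I\FDP(I)\le K/b$. Also $\E K\le\E K^*_{b,c}\le\alpha b$. For the tail bound, take $v=\lfloor(\alpha+\delta)b\rfloor+1$ and note that $c-1\le\alpha b<v$. By \eqref{eq:law} and Hoeffding's inequality,
\[
\P(K\ge v)\le\exp\Big(-\frac{(v-c+1)^2}{2(v+c-1)}\Big)\le\exp\Big(-\frac{b\,\delta^2}{4\alpha+2\delta}\Big).
\]
The last step uses that $(v-a)^2/(v+a)$ increases in $v$ and decreases in $a$ for $v\ge a\ge0$. This proves (a), and (b) follows by Jensen's inequality. In (c), $\cR$ is a disjoint union of $b$-windows, so its FDP is at most $K/b$. In (d), condition on everything but $\xi$. The rejection in question is at a uniformly chosen position among $r,\dots,r+b-1$ from the weak end of $\cR$. At most $K$ of these positions hold a null, so the conditional probability is at most $K/b$.
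\end{proof}

\begin{lemma}\label{lem:max}
Let $X_1,\dots,X_m$ be independent $\Bin(b,\ell)$ variables with $\ell\in(0,1)$. If $0\le y\le1-\ell$ and $by^2\le\frac12\ell(1-\ell)\log m$, then $\E\max_iX_i/b\ge\ell+y-m^{-1/4}b^{-1/2}$.
\end{lemma}

\begin{proof}
We use a standard second-moment comparison. Let $M=\max_iX_i$. Let $Q$ be the law under which one uniformly chosen $X_i$ is $\Bin(b,\ell+y)$ instead, and let $\Lambda$ be its likelihood ratio. Then $\E[\Lambda M]\ge b(\ell+y)$, and
\[
\Var\Lambda=\frac1m\Big\{\Big(1+\frac{y^2}{\ell(1-\ell)}\Big)^b-1\Big\}\le m^{-1/2}.
\]
View $M$ as a function of $mb$ Bernoulli variables. Setting one of them to zero changes $M$ by at most one, and changes it at all for at most $b$ of them. So $\Var M\le b$ by Efron--Stein. By Cauchy--Schwarz, $\E[\Lambda M]-\E M\le m^{-1/4}b^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Write $\lambda=p/b^{3/2}\ge e$, so that $\rho\ge b^{-1/2}$. Constants $C$ depend only on $(\alpha,\kappa,t^*)$ and may change from line to line. The middle inequality is Corollary~\ref{cor:main}(b). Put $U_k=G(|W_k|)$. Almost surely, $\cR^*$ consists of the positive statistics with $U_k\le t^*$.

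\medskip\noindent\emph{Upper bound.} If $b<1/\alpha$, then $\rho\ge\sqrt\alpha$ and there is nothing to prove. Otherwise $c$ exists. By \eqref{eq:psi} and the maximality of $c$ we have $|c-\alpha b|\le2\sqrt b$. Since $c-\theta L=(c-\alpha b+\alpha)/(1+\alpha)$, it follows that $|c/L-\theta|\le3/\sqrt b$.

Condition on $U_1<\dots<U_p$. The signs are then independent, and the $k$th is negative with probability $\mu(U_k)$. Let $\Delta$ be the Kolmogorov distance of the $U_k$ from the uniform law, and put $k_\pm=p(t^*\pm\Delta)$. Then $|U_k-k/p|\le\Delta$, and $k^*:=\#\{k:U_k\le t^*\}$ lies in $[k_-,k_+]$. Fix $x\ge6/(\kappa\sqrt b)$.

To bound the chance of stopping early, let $x_i=x+iL/p$ for $i\ge0$, and consider $T\in(k_--px_{i+1},\,k_--px_i]$. Every rank $k\le k_--px_i$ has $\mu(U_k)\le\theta-\kappa x_i$. So the number of negatives in the stopping window exceeds its mean by at least $L\kappa x_i/2$. All windows ending in this range lie in one stretch of at most $2L$ ranks. Some centered partial sum over that stretch must then be at least $L\kappa x_i/4$ in absolute value. By Hoeffding--Azuma and $x_i^2\ge x^2+(iL/p)^2$,
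\[
\P(T\le k_--px\mid U)\le\sum_{i\ge0}2e^{-L\kappa^2x_i^2/16}
\le2e^{-b\kappa^2x^2/16}\sum_{i\ge0}e^{-\kappa^2b^3i^2/(16p^2)}
\le C\lambda\,e^{-b\kappa^2x^2/16}.
\]
If instead $T>k_++px+L$, then the $L$ ranks starting at $\lceil k_++px\rceil$ exist and contain fewer than $c$ negatives. Each of them has $\mu(U_k)\ge\theta+\kappa x$. This event has conditional probability at most $e^{-L\kappa^2x^2/2}$.

Integrating both bounds over $x$ gives
\[
\E(k_--T)_++\E(T-k_+-L)_+\le Cp\sqrt{\log(\lambda)/b}.
\]
Moreover,
\[
|\cR_b^\alpha\triangle\cR^*|\le|T-1-k^*|+b\le(k_--T)_++(T-k_+-L)_++2p\Delta+L+1+b.
\]
Since $L\le2b\le2p/\sqrt b$ and $\E\Delta\le2/\sqrt b$, the expectation is at most $Cp\sqrt{\log(\lambda)/b}$. It is also at most $p$.

\medskip\noindent\emph{Lower bound.} Let $\cR$ be valid at resolution $b$, and put $D=|\cR\triangle\cR^*|$. The law of $D$ depends on the model only through $f$. We may therefore work in the model with $\pi_0f_0(w)=\min\{f(w),f(-w)\}$, the maximally symmetric decomposition discussed by \citet{xfisw}. By Proposition~\ref{prop:equiv}, $\mFDR_b(\cR)\le\alpha$ in this model. The map $z\mapsto z/(1-z)$ has derivative at most $4$ on $[0,\theta]$. So a positive statistic with $U_k\le t^*$ has
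\[
\lfdr(W_k)=\clar(W_k)\ge\alpha-4(t^*-U_k)/\kappa.
\]
Let $F_p$ be the empirical cdf of the statistics and $F$ the cdf of $f$. Define
\begin{gather*}
m=\lceil\sqrt\lambda\,\rceil,\qquad s=\frac{2(D+mb)}p+4\|F_p-F\|_\infty,\qquad s_0=\min\Big\{t^*,\frac{\alpha\kappa}8\Big\},\\
y=\min\Bigg\{1-\alpha,\sqrt{\frac{\alpha(1-\alpha)\log m}{4b}}\Bigg\},\qquad\gamma=y-m^{-1/4}b^{-1/2}.
\end{gather*}
We claim that
\begin{equation}\label{eq:lin}
\E\Big[\max_I\FDP(I)\ \Big|\ W,\cR\Big]\ge\alpha+\gamma-s/s_0.
\end{equation}
If $s>s_0$ the right side is negative, so suppose $s\le s_0$. The interval $\{w>0:t^*-s\le G(w)\le t^*\}$ has $F$-mass at least $s/2$, because $\mu\le\theta<1/2$ there. It therefore contains at least $p(s/2-2\|F_p-F\|_\infty)=D+mb$ statistics, all of them in $\cR^*$. At least $mb$ of these belong to $\cR$, and they are consecutive in $\cR$. So $\cR$ has $m$ disjoint $b$-windows on which $\lfdr\ge\ell:=\alpha-4s/\kappa\ge\alpha/2$.

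Given $W$ and $\cR$, the $H_j$ are independent. The null counts of these windows thus dominate independent $\Bin(b,\ell)$ variables. Lemma~\ref{lem:max} applies, since $\ell(1-\ell)\ge\alpha(1-\alpha)/2$. It bounds the left side of \eqref{eq:lin} below by $\ell+\gamma$, and $4/\kappa\le1/s_0$ gives the claim.

Taking expectations in \eqref{eq:lin} yields $\E s\ge s_0\gamma$, and so
\[
\frac{2\,\E D}p\ge s_0y-s_0m^{-1/4}b^{-1/2}-\frac{2mb}p-\frac8{\sqrt p}.
\]
Here $y\ge\rho/C$. Each subtracted term is at most $C\lambda^{-1/8}b^{-1/2}\le C\lambda^{-1/8}\rho$. For $\lambda$ large enough, $\E D/p\ge\rho/C$.
\end{proof}

The next lemma says that a random walk with arbitrary deterministic drift has sub-Gaussian increments just before it first comes near its maximum.

\begin{lemma}\label{lem:argmax}
Let $(\epsilon_i)_{i\in\mathbb Z}$ be independent fair signs, let $\phi_0,\dots,\phi_n$ be real numbers, and let $u\ge0$. For $0\le i\le n$ put $Y_i=\phi_i+\epsilon_1+\dots+\epsilon_i$. Let $\nu=\min\{i:Y_i\ge\max Y-u\}$ and $D_k=\epsilon_{\nu-k+1}+\dots+\epsilon_\nu$. There is a universal $C$ such that for all integers $h\ge0$ and all $x\ge1$,
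\[
\P\Big(\max_{k\le2^h}|D_k|>C\sqrt{2^hx}\Big)\le e^{-x}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a fixed block.} For an interval $J$ of $N$ integers, let $\bar\epsilon_J$ be the mean of its signs. Put
\[
\Gamma(J)=\max_{I}\Big|\sum_{i\in I}(\epsilon_i-\bar\epsilon_J)\Big|,
\]
the maximum being over subintervals of $J$. Condition on $\bar\epsilon_J$, and let $B_k$ be the sum of the first $k$ centered signs. As in \citet{serfling}, $B_k/(N-k)$ is a martingale. For $k\le N/2$, its increments lie in intervals of length $2/(N-k)\le4/N$. Hoeffding--Azuma gives
\[
\P\Big(\max_{k\le N/2}|B_k|\ge z\ \Big|\ \bar\epsilon_J\Big)\le2e^{-z^2/(4N)}.
\]
Reversing $J$ handles $k\ge N/2$, and $\Gamma(J)\le2\max_k|B_k|$. For $N=3m$ we obtain
\begin{equation}\label{eq:bridge}
\P\big(\Gamma(J)>7\sqrt{mt}\ \big|\ \bar\epsilon_J\big)\le4e^{-t},\qquad t>0.
\end{equation}

\emph{Step 2: the block before $\nu$.} Fix $m\ge1$. For integers $0\le q\le n/m$, let $J(q)=(qm-3m,qm]$ and
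\[
E_q=\Big\{\max_{i\le qm-3m}Y_i<\max_{i\ge qm}Y_i-u\le\max_{qm\le i<qm+m}Y_i\Big\}.
\]
Indices are restricted to $[0,n]$, and an empty maximum is $-\infty$. These events have three properties.
\begin{itemize}
\item If $\lfloor\nu/m\rfloor=q$, then $E_q$ occurs, because $Y$ attains its maximum at or after $\nu$.
\item $E_q$ depends on the signs in $J(q)$ only through their sum. If $q<3$, it does not depend on them at all.
\item At most four of the $E_q$ occur together. Indeed, if $q'\ge q+4$, then $E_{q'}$ implies $\max_{qm\le i<qm+m}Y_i<\max_{i\ge qm}Y_i-u$, which excludes $E_q$.
\end{itemize}
Applying \eqref{eq:bridge} conditionally on $\bar\epsilon_{J(q)}$ and the signs outside $J(q)$, we get
\begin{equation}\label{eq:sel}
\P\big(\Gamma(J(\lfloor\nu/m\rfloor))>7\sqrt{mt}\big)\le4e^{-t}\sum_q\P(E_q)\le16e^{-t}.
\end{equation}

\emph{Step 3: chaining.} For $l\ge0$ put
\[
a_l=2^l\lfloor\nu/2^l\rfloor,\qquad J_l=(a_l-3\cdot2^l,a_l],\qquad A_l=(a_l-2^l,a_l],\qquad\Gamma_l=\Gamma(J_l).
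\]
Both $A_l$ and $A_{l+1}$ lie in $J_l$. Hence $|\bar\epsilon_{A_l}-\bar\epsilon_{J_l}|\le2^{-l}\Gamma_l$ and $|\bar\epsilon_{A_{l+1}}-\bar\epsilon_{J_l}|\le2^{-l-1}\Gamma_l$. As $a_l=0$ for large $l$, the strong law gives $\bar\epsilon_{A_l}\to0$. Telescoping, $|\bar\epsilon_{J_l}|\le\frac32\sum_{j\ge l}2^{-j}\Gamma_j$. So any subinterval $I$ of $J_l$ of length at most $2^l$ satisfies
\[
\Big|\sum_{i\in I}\epsilon_i\Big|\le\Gamma_l+2^l|\bar\epsilon_{J_l}|\le\frac52\sum_{j\ge l}2^{l-j}\Gamma_j.
\]
For $k\le2^h$, the interval $(\nu-k,\nu]$ is covered by the disjoint intervals $A_h$ and $(a_{l+1},a_l]$, $0\le l<h$. It therefore splits into one such $I$, possibly empty, for each $l\le h$. Summing over $l$,
\[
\max_{k\le2^h}|D_k|\le5\sum_{j\ge0}2^{-(j-h)_+}\Gamma_j.
\]
Use \eqref{eq:sel} with $m=2^j$ and $t=x+|j-h|+4$. The failure probabilities sum to less than $e^{-x}$. When none of the bounds fails, the right side is at most
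\[
35\cdot2^{h/2}\sum_{j\ge0}2^{-|j-h|/2}\sqrt{x+|j-h|+4}\le C\sqrt{2^hx}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
Let $S^a_k=aP_k-N_k$. The last maximizer of $S$ is the first maximizer of $S^a$ for a constant $a$ slightly above $\alpha$. Both cutoffs therefore have the form $\min\{k:S^a_k\ge\max S^a-u\}$.

Condition on $u$, $(H_j)$, the magnitudes and the non-null signs. Let $\epsilon_1,\dots,\epsilon_{p_0}$ be the null signs in rank order, extended to $\mathbb Z$ by independent signs. For $0\le i\le p_0$, put
\[
Y_i=\frac2{1+a}\max\{S^a_k:\text{exactly $i$ of the first $k$ ranks are null}\}.
\]
A null with sign $\epsilon$ adds $\frac{1+a}2\epsilon+\frac{a-1}2$ to $S^a$. So $Y$ has the form required by Lemma~\ref{lem:argmax}. With offset $2u/(1+a)$, the index $\nu$ of the lemma is the number of nulls among the first $\hat k$ ranks.

Suppose there are at least $k$ rejections. Choose $g$ so that the ranks in $(g,\hat k]$ contain exactly $k$ positives. Since $S_{\hat k}\ge S_g$, they contain at most $\alpha k$ negatives. If they include $V^+$ positive and $V^-$ negative nulls, then $V^-\le\alpha k$ and $V^++V^-\le2k$. Moreover $V^+-V^-=D_{V^++V^-}$, with $D_0=0$. Thus
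\[
\FDP_k=\frac{V^+}k\le\alpha+\frac1k\max_{i\le2k}|D_i|.
\]
For fixed $k$, apply Lemma~\ref{lem:argmax} with $2k\le2^h<4k$. Integrating the tail gives the bound on the mean. For the simultaneous statement, apply the lemma for every $h\ge0$ with $x+2\log(h+2)$ in place of $x$, and use $\sum_{h\ge0}(h+2)^{-2}<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Let $w_1\le w_2$ be the smallest and largest statistics in the window. The intervals $[w_1,w_2]$ and $(-w_2,-w_1)$ have equal $F_0$-mass, so their null counts differ by at most $4\Delta_0$. Statistics in the second interval are negative, and their ranks lie within the span of the window. For the window filter, the proof of Theorem~\ref{thm:law} shows that there are at most $c-1\le\alpha b$ of them. For the $k$ weakest rejections under \eqref{eq:sl}, the proof of Theorem~\ref{thm:boundary} shows that there are at most $\alpha k$. Both counts are deterministic and do not use Assumption~\ref{as:coin}.
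\end{proof}

\end{document}
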